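\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Central limit theorem for periodic orbits via mixing]
{A short proof of the central limit theorem for periodic orbits of hyperbolic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent We give a short proof of the central limit theorem of Cantrell and
Sharp for the integrals of a H\"older continuous function around the prime
periodic orbits of a hyperbolic flow. We deduce it from Ratner's theorem for
the measure of maximal entropy, using the fact that this measure is mixing.
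The argument needs no $L$-functions and no Dolgopyat estimates, and it applies
to every weak-mixing hyperbolic flow.
\end{abstract}

\maketitle

\section{Introduction}

Consider a hyperbolic flow $\phi_t:\Lambda\to\Lambda$, with topological entropy
$h>0$ and measure of maximal entropy $\mu$. Let $f:\Lambda\to\mathbb R$ be
H\"older continuous with $\int f\,d\mu=0$, and suppose that $f$ is not a
coboundary, i.e.\ not the derivative of a function along the flow. Put
$S_T=\int_0^T f\circ\phi_t\,dt$. Ratner's central limit theorem \cite{Rat73}
(see \cite{MT} for a simpler proof, stated for Axiom A flows) says that
$\sigma_f^2:=\lim_{T\to\infty}T^{-1}\int S_T^2\,d\mu$ exists and is positive,
and that, for every $y\in\mathbb R$,
\begin{equation}\label{ratner}
\lim_{T\to\infty}\mu\bigl(\{S_T\le y\sqrt T\}\bigr)
=\Phi(y):=\frac1{\sqrt{2\pi}\,\sigma_f}\int_{-\infty}^y e^{-t^2/2\sigma_f^2}\,dt .
\end{equation}

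Our subject is the analogous statement in which $\mu$ is replaced by counting
measure on periodic orbits. For a prime periodic orbit $\gamma$, let
$l(\gamma)$ be its least period and let $l_f(\gamma)=S_{l(\gamma)}(\omega)$,
where $\omega\in\gamma$. Given $\Delta>0$, let $\mathcal P(T,\Delta)$ be the set
of prime periodic orbits with $T<l(\gamma)\le T+\Delta$, and let
$\pi(T,\Delta)$ be its cardinality.

In discrete time the analogue is due to Coelho and Parry \cite{CP}. For flows,
Lalley \cite{Lal} derived it from a local limit theorem, under an independence
hypothesis on $f$. (Kao \cite{Kao} has recently followed this route in a
non-compact setting.) Cantrell and Sharp \cite{CS} removed the hypothesis on
$f$ for two classes of flows. The first consists of the transitive Anosov flows
whose stable and unstable foliations are not jointly integrable. The second
consists of the hyperbolic flows satisfying the \emph{approximability
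condition}, namely that
$(l(\gamma_1)-l(\gamma_2))/(l(\gamma_2)-l(\gamma_3))$ is Diophantine for some
periodic orbits $\gamma_1,\gamma_2,\gamma_3$. These assumptions allow them to
continue and bound a dynamical $L$-function by means of Dolgopyat's estimates
\cite{Dol}. They then shift a contour and remove a smoothing factor by repeated
differencing. Dilsavor and Marshall Reber \cite{DMR} extended this method to
weighted counts.

We shall see that none of this analysis is needed, and that weak-mixing is a
sufficient assumption on the flow.

\begin{theorem}\label{main}
Let $\phi_t:\Lambda\to\Lambda$ be a weak-mixing hyperbolic flow, and let $f$ be
a real H\"older continuous function on $\Lambda$ which has $\int f\,d\mu=0$ and
is not a coboundary. For all $\Delta>0$ and $y\in\mathbb R$,
\[
\lim_{T\to\infty}\frac1{\pi(T,\Delta)}
\#\left\{\gamma\in\mathcal P(T,\Delta):\frac{l_f(\gamma)}{\sqrt T}\le y\right\}
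=\Phi(y).
\]
\end{theorem}

\begin{remarks}
(i) Theorem \ref{main} contains Theorem 1.1 of \cite{CS}. Indeed, if $\phi_t$ is
not weak-mixing then all its periods lie in a discrete subgroup of $\mathbb R$,
so the ratio in the approximability condition is rational and hence not
Diophantine. A transitive Anosov flow that is not weak-mixing is a constant time
suspension \cite{Pla}, so its foliations are jointly integrable.

\smallskip\noindent
(ii) The proof combines two known ideas. The first is Margulis's \cite{Mar}:
periodic orbits can be counted by measuring the set of points that start in a
small box and are back in it at time $T$. The second is that, for a mixing
system, prescribing both ends of an orbit segment does not change a limit law
such as (\ref{ratner}). This is Gou\"ezel's extension \cite{Gou} of a theorem of
Eagleson \cite{Eag}.

\smallskip\noindent
(iii) Related ideas have been used in other counting problems. Gekhtman, Taylor
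and Tiozzo \cite{GTT} pass from a limit theorem for paths to one for closed
geodesics ordered by word length. Arana-Herrera and Forni \cite{AF} prove limit
theorems with both ends prescribed, and announce applications, by Arana-Herrera
and Honaryar, to the homology of simple closed geodesics.
\end{remarks}

Section 2 recalls the classical facts that we use besides (\ref{ratner}), and
computes the measure of a cylinder around a periodic point. Section 3 proves the
form of Gou\"ezel's result that we need. Section 4 applies it to count periodic
points of the symbolic model, and Section 5 deduces Theorem \ref{main}.

\section{Hyperbolic flows and their symbolic models}

By a hyperbolic flow we mean, as in \cite{CS}, the restriction of a $C^1$ flow to
a compact, locally maximal hyperbolic set $\Lambda$ without fixed points, which
has a dense orbit and dense periodic orbits and is not a single orbit.
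Transitive Anosov flows are examples. The flow is weak-mixing if no non-zero
continuous $G:\Lambda\to\mathbb C$ satisfies $G\circ\phi_t=e^{iat}G$ for all $t$,
with $a\ne0$. We assume this from now on. Then $\mu$ is mixing
\cite{BR,Rat74}: for bounded measurable $u$ and $v$,
\begin{equation}\label{mixing}
\lim_{T\to\infty}\int u\cdot(v\circ\phi_T)\,d\mu=\int u\,d\mu\int v\,d\mu .
\end{equation}

Let $\sigma:\Sigma\to\Sigma$ be a two-sided subshift of finite type. We write
\[
[x]_i^j=\{z\in\Sigma:z_m=x_m\text{ for }i\le m\le j\},\qquad
G^n=G+G\circ\sigma+\dots+G\circ\sigma^{n-1}.
\]
A function $G$ on $\Sigma$ is H\"older if, for some $0<\theta<1$, it varies by
$O(\theta^m)$ on the cylinders $[x]_{-m}^m$. Given a H\"older function $r>0$, let
$\Sigma^r$ be the quotient of $\Sigma\times\mathbb R$ by the map
$\tau(x,a)=(\sigma x,a-r(x))$, with fundamental domain
$\{(x,a):0\le a<r(x)\}$. The suspension flow on $\Sigma^r$ is
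$(x,a)\mapsto(x,a+t)$.

\begin{proposition}[\cite{Bow,BR}; see also {\cite[Chapter 9]{PP}}]\label{coding}
There are a mixing subshift of finite type $\Sigma$, a H\"older function $r>0$
and a continuous surjection $p:\Sigma^r\to\Lambda$, intertwining the suspension
flow with $\phi_t$, such that the following hold.
\begin{enumerate}
\item[(i)] The function $F(x)=\int_0^{r(x)}f(p(x,a))\,da$ is H\"older.
\item[(ii)] The function $-hr$ has pressure zero. If $\nu$ is its equilibrium
state and $\bar r=\int r\,d\nu$, then $p$ is a measure-theoretic isomorphism
from $(\Sigma^r,\bar r^{-1}\,d\nu\,da)$ to $(\Lambda,\mu)$.
\item[(iii)] For some $h'<h$, one can discard from each flow a family of prime
periodic orbits, with $O(e^{h'T})$ members of period at most $T$, so that $p$
induces a period-preserving bijection between the remaining ones.
\end{enumerate}
\end{proposition}

The orbits discarded in (iii) are those that meet the boundaries of Bowen's
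Markov sections, together with their lifts. In each flow they lie in a proper
closed invariant set, and such a set has entropy less than $h$.

We also use the standard description of $\nu$ by a normalised potential
\cite[Chapters 1--3]{PP}. The measure $\nu$ has full support, and there is a
H\"older function $g$, cohomologous to $-hr$ and depending only on the
coordinates $z_0,z_1,\dots$, such that $e^{g(z)}$ is the conditional
$\nu$-probability of the symbol $z_0$ given $z_1,z_2,\dots$.

\begin{lemma}\label{cylinder}
Let $\epsilon>0$ and let $k$ be sufficiently large. Then, whenever $n\ge1$,
$\sigma^nx=x$ and $z\in[x]_{-k}^{n+k}$, we have
\[
|r^n(z)-r^n(x)|\le\epsilon,\qquad |F^n(z)-F^n(x)|\le\epsilon,\qquad
e^{-\epsilon}\le
\frac{\nu([x]_{-k}^{n+k})}{e^{-hr^n(x)}\,\nu([x]_{-k}^{k})}\le e^{\epsilon}.
\]
\end{lemma}

\begin{proof}
If $G$ is H\"older then
$|G(\sigma^jz)-G(\sigma^jx)|=O(\theta^{k+\min\{j,n-j\}})$ for $0\le j<n$.
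So $G^n$ varies by $O(\theta^k)$ on $[x]_{-k}^{n+k}$, uniformly in $n$ and $x$.
This gives the first two bounds.

For the third, note that $e^{g^n(\sigma^{-k}z)}$ is the conditional probability
of the word $z_{-k}\dots z_{n-k-1}$ given $z_{n-k},z_{n-k+1},\dots$. Hence
$\nu([x]_{-k}^{n+k})/\nu([x]_{n-k}^{n+k})$ is an average of values of this
function on $[x]_{-k}^{n+k}$. Since $g$ ignores negative coordinates, each of
these values is $\exp(g^n(\sigma^{-k}x)+O(\theta^{2k}))$. Finally, $\sigma^nx=x$
gives $g^n(\sigma^{-k}x)=-hr^n(x)$ and
$\nu([x]_{n-k}^{n+k})=\nu([x]_{-k}^{k})$.
\end{proof}

\section{Mixing and Ratner's Theorem}

Write $E_T(y)=\{S_T\le y\sqrt T\}$. It is convenient to allow $y=\infty$, in
which case $E_T(y)$ is the whole space and $\Phi(y)=1$. The next lemma and its
proof are adapted from \cite[Theorem 2.1]{Gou}.

\begin{lemma}\label{ends}
For $y\in\mathbb R\cup\{\infty\}$ and bounded measurable real functions $u$ and
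$v$,
\[
\lim_{T\to\infty}\int_{E_T(y)}u\cdot(v\circ\phi_T)\,d\mu
=\Phi(y)\int u\,d\mu\int v\,d\mu .
\]
\end{lemma}

\begin{proof}
Put $E_T=E_T(y)$, $c=\int u\,d\mu\int v\,d\mu$ and
$W_T=u\cdot(v\circ\phi_T)-c$. By (\ref{ratner}), it suffices to show that
$\int_{E_T}W_T\,d\mu\to0$.

For fixed $j\ge0$ we have $|S_T\circ\phi_j-S_T|\le2j\|f\|_\infty$. So
(\ref{ratner}) and the continuity of $\Phi$ give
$\mu(E_T\mathbin{\triangle}\phi_jE_T)\to0$. Thus, for fixed $m\ge1$,
\[
\int_{E_T}W_T\,d\mu=\int_{E_T}\frac1m\sum_{j=1}^mW_T\circ\phi_j\,d\mu+o(1).
\]
Applying (\ref{mixing}) to the pair $u,v$ and to the pair
$u\cdot(u\circ\phi_j)$, $v\cdot(v\circ\phi_j)$, we find that
\[
\lim_{T\to\infty}\int W_T\cdot(W_T\circ\phi_j)\,d\mu=\rho(j):=
\int u\cdot(u\circ\phi_j)\,d\mu\int v\cdot(v\circ\phi_j)\,d\mu-c^2 .
\]
The Cauchy--Schwarz inequality now yields
\[
\limsup_{T\to\infty}\left|\int_{E_T}W_T\,d\mu\right|^2
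\le\frac1{m^2}\sum_{i,j=1}^m\rho(|i-j|).
\]
By (\ref{mixing}) again, $\rho(j)\to0$ as $j\to\infty$, so the right hand side
tends to zero as $m\to\infty$.
\end{proof}

\section{Counting Periodic Points}

In this section we work on $\Sigma^r$, keeping the names $\phi_t$, $\mu$, $f$
and $S_T$ for the lifted objects. Lemma \ref{ends} holds there by Proposition
\ref{coding}(ii). Fix $\Delta>0$, and let $\mathcal N_T(y)$ be the set of pairs
$(x,n)$, with $n\ge1$, such that
\[
\sigma^nx=x,\qquad T<r^n(x)\le T+\Delta,\qquad F^n(x)\le y\sqrt T .
\]

\begin{proposition}\label{count}
For $y\in\mathbb R\cup\{\infty\}$,
\[
\lim_{T\to\infty}e^{-hT}\sum_{(x,n)\in\mathcal N_T(y)}r(x)
=\Phi(y)\,\frac{e^{h\Delta}-1}{h}.
\]
\end{proposition}

\begin{proof}
Let $0<\epsilon<\min\{\min r,\Delta/4\}$. Choose $k$ as in Lemma \ref{cylinder},
and so large that $r$ varies by at most $\epsilon$ on each cylinder
$[x]_{-k}^k$. Fix one such cylinder $C$, and let $N_C(T)$ be the number of pairs
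$(x,n)\in\mathcal N_T(y)$ with $x\in C$. We will trap $N_C(T)$ between two
integrals to which Lemma \ref{ends} applies.

Let $u$ be the indicator function of $C\times[0,\epsilon)\subset\Sigma^r$, and
put
\begin{gather*}
I_+=[-\Delta-2\epsilon,2\epsilon],\qquad I_-=[-\Delta+2\epsilon,-2\epsilon],\\
V_\pm(z,b)=\one_C(z)\one_{I_\pm}(b)\,e^{-hb},\qquad
v_\pm=\sum_{n\in\mathbb Z}V_\pm\circ\tau^n .
\end{gather*}
Then $v_\pm$ is a bounded function on $\Sigma^r$. Since $\tau$ preserves
$d\nu\,db$, we have $\int v_\pm\,d\mu=\bar r^{-1}\iint V_\pm\,d\nu\,db$. So Lemma
\ref{ends} gives
\begin{equation}\label{limit}
J_\pm(T):=\int_{E_T(y\pm\epsilon)}u\cdot(v_\pm\circ\phi_T)\,d\mu
\longrightarrow
\frac{\epsilon\,\nu(C)^2}{\bar r^2}\,\Phi(y\pm\epsilon)\int_{I_\pm}e^{-hb}\,db .
\end{equation}

Next we express $J_\pm(T)$ in terms of periodic points. For $n\ge1$, a point $z$
lies in $C\cap\sigma^{-n}C$ exactly when $z\in C$ and the word
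$z_{-k}\dots z_{n+k}$ has period $n$. Hence $C\cap\sigma^{-n}C$ is the disjoint
union of the cylinders $[x]_{-k}^{n+k}$ with $x\in C$ and $\sigma^nx=x$. When
$T>2\epsilon$, the terms of $v_\pm$ with $n\le0$ do not contribute to
$J_\pm(T)$, and so
\begin{equation}\label{unfold}
J_\pm(T)=\frac1{\bar r}\sum_{n\ge1}\sum_{\substack{x\in C\\ \sigma^nx=x}}
\int_{[x]_{-k}^{n+k}}\int_0^\epsilon
\one_{E_T(y\pm\epsilon)}(z,a)\,\one_{I_\pm}(b)\,e^{-hb}\,da\,d\nu(z),
\end{equation}
where $b=a+T-r^n(z)$.

Consider the term indexed by $(x,n)$. By Lemma \ref{cylinder},
\begin{equation}\label{length}
|b-(T-r^n(x))|<2\epsilon .
\end{equation}
Moreover, $S_T(z,a)$ and $F^n(z)$ are the integrals of $f(z,\cdot)$ over
$[a,r^n(z)+b]$ and $[0,r^n(z)]$, respectively. Thus, if $b\in I_+$, then
\begin{equation}\label{weight}
|S_T(z,a)-F^n(x)|\le(\Delta+3\epsilon)\|f\|_\infty+\epsilon\le\epsilon\sqrt T ,
\end{equation}
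provided $T$ exceeds a bound independent of $x$ and $n$. For such $T$, the
inequalities (\ref{length}) and (\ref{weight}) have two consequences:
\begin{enumerate}
\item[(a)] if $(x,n)\in\mathcal N_T(y)$, then both indicators in the $(x,n)$
term of $J_+(T)$ are identically $1$;
\item[(b)] if $(x,n)\notin\mathcal N_T(y)$, then the $(x,n)$ term of $J_-(T)$
vanishes.
\end{enumerate}
Without its indicators, the double integral in (\ref{unfold}) equals
\[
\epsilon\cdot e^{-hr^n(x)}\nu(C)\cdot e^{-h(T-r^n(x))}=\epsilon\,\nu(C)\,e^{-hT}
\]
up to a factor between $e^{-\kappa\epsilon}$ and $e^{\kappa\epsilon}$, where
$\kappa=2h+1$, by Lemma \ref{cylinder} and (\ref{length}). This value does not
depend on $(x,n)$, and therefore
\[
e^{-\kappa\epsilon}J_-(T)\le\frac{\epsilon\,\nu(C)}{\bar r}\,e^{-hT}N_C(T)
\le e^{\kappa\epsilon}J_+(T).
\]
By (\ref{limit}), the lower and upper limits of $e^{-hT}N_C(T)$ lie between the
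two numbers
\[
\frac{\nu(C)}{\bar r}A_\pm(\epsilon),\qquad\text{where}\quad
A_\pm(\epsilon)=e^{\pm\kappa\epsilon}\,\Phi(y\pm\epsilon)\int_{I_\pm}e^{-hb}\,db .
\]

Now sum over the finitely many cylinders $C$, using
$\sum_C\nu(C)\min_Cr\ge\bar r-\epsilon$ and
$\sum_C\nu(C)\max_Cr\le\bar r+\epsilon$. The lower and upper limits of
$e^{-hT}\sum_{\mathcal N_T(y)}r(x)$ then lie between the two numbers
$(1\pm\epsilon/\bar r)A_\pm(\epsilon)$. As $\epsilon\to0$, both tend to
$\Phi(y)\int_{-\Delta}^0e^{-hb}\,db=\Phi(y)(e^{h\Delta}-1)/h$.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to pass from periodic points of $\sigma$ to prime periodic orbits of
the flow.

\begin{proof}[Proof of Theorem \ref{main}]
A prime periodic orbit $\gamma$ of the suspension flow corresponds to a
$\sigma$-orbit $\{x,\sigma x,\dots,\sigma^{n-1}x\}$ of least period $n$, with
$l(\gamma)=r^n(x)$ and $l_f(\gamma)=F^n(x)$. So, in Proposition \ref{count}, the
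pairs $(x,n)$ for which $n$ is the least period of $x$ contribute the total
length of the prime orbits with $T<l(\gamma)\le T+\Delta$ and
$l_f(\gamma)\le y\sqrt T$.

Taking $y=\infty$ and summing over intervals of length $\Delta$, we see that the
prime orbits with $l(\gamma)\le T$ have total length $O(e^{hT})$. The other
pairs $(x,n)$ come from multiples of prime orbits with
$l(\gamma)\le(T+\Delta)/2$. Each of these has at most $1+\Delta/\min r$
multiples with length in $(T,T+\Delta]$, so these pairs contribute
$O(e^{hT/2})$. By Proposition \ref{coding}(iii), replacing the suspension flow
by the flow on $\Lambda$ changes the sum by $O(Te^{h'T})$. Hence, for
$y\in\mathbb R\cup\{\infty\}$,
\[
\lim_{T\to\infty}e^{-hT}
\sum_{\substack{\gamma\in\mathcal P(T,\Delta)\\ l_f(\gamma)\le y\sqrt T}}l(\gamma)
=\Phi(y)\,\frac{e^{h\Delta}-1}{h}.
\]
Every term in this sum is $T+O(1)$, so
\[
\#\bigl\{\gamma\in\mathcal P(T,\Delta):l_f(\gamma)\le y\sqrt T\bigr\}
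\sim\Phi(y)\,\frac{(e^{h\Delta}-1)\,e^{hT}}{hT}.
\]
When $y=\infty$ the left hand side is $\pi(T,\Delta)$. Dividing by this case
proves the theorem.
\end{proof}

\begin{remark}
The cumulative form of the theorem, given at the end of \cite{CS}, follows as
well. Since $l(\gamma)/T\to1$ uniformly on $\mathcal P(T,\Delta)$ and $\Phi$ is
continuous, we may replace $\sqrt T$ by $\sqrt{l(\gamma)}$ in Theorem
\ref{main}. The set of prime periodic orbits with $l(\gamma)\le T$ is the
disjoint union of the sets $\mathcal P(T-j,1)$, $j\ge1$. For any fixed $T_0$,
the sets with $T-j\le T_0$ contain a bounded number of orbits in all. Hence the
proportion of orbits with $l(\gamma)\le T$ that satisfy
$l_f(\gamma)\le y\sqrt{l(\gamma)}$ also tends to $\Phi(y)$.
\end{remark}

\end{document}
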